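\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{exa}{Example}[section]
\newtheorem{NB}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title{Tensor weights and sharp Ricci curvature bounds for the Dirac spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a closed Riemannian spin manifold we prove a Weitzenb\"ock formula in which the scalar curvature is replaced by the contraction of the Ricci tensor with an arbitrary positive definite tensor. The resulting bound for the Dirac eigenvalues contains and sharpens the Ricci curvature estimates of Friedrich--Kirchberg and Kirchberg. It is stronger than Hijazi's inequality on every non-Einstein manifold of positive Yamabe type. It equals the first positive eigenvalue on an open set of metrics on $S^3$, including metrics of negative scalar curvature. We also answer Kirchberg's question on the limiting case of his estimate.
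\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M^n$, $n\ge3$, be a closed connected Riemannian spin manifold with scalar curvature $R$ and Dirac operator $D$. Friedrich's inequality \cite{F} says that the eigenvalues $\lambda$ of $D$ obey
\begin{equation}\label{fr}
\lambda^2\ \ge\ \frac{n}{4(n-1)}\,R_{\min}.
\end{equation}
Hijazi \cite{Hij} replaced $R_{\min}$ by the first eigenvalue of the Yamabe operator. Friedrich and Kirchberg \cite{FK} found bounds involving the Ricci tensor, which can be positive even if $R<0$, under the assumption that the curvature tensor is harmonic. Kirchberg removed this assumption in \cite[Theorem 4.1]{K1}, and in \cite[Theorem 3.1]{K2} he gave a variant that does not depend on the sign of $\lambda$.

These three estimates improve (\ref{fr}) only if the metric is sufficiently far from being Einstein. Those of \cite{FK} and \cite{K2} are attained only when (\ref{fr}) is attained. For the estimate of \cite{K1} the limiting case was left open in \cite[Remark 4.4]{K1}.

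In this paper the real parameter of these estimates is replaced by a \emph{weight}, which consists of a positive definite symmetric tensor and two vector fields. Our main result, Theorem \ref{main}, assigns to each weight a spectral gap that is computed pointwise from the Ricci tensor and the first derivatives of the weight. It has the following consequences.
\begin{enumerate}
\item The three estimates above follow from it, and we obtain better coefficients in terms of the same curvature data (Theorem \ref{expl}, Corollary \ref{strict}).
\item For $R>0$, inequality (\ref{fr}) is improved explicitly as soon as the traceless Ricci tensor has no zeros (Corollary \ref{gap}). Hijazi's bound, when positive, is improved for every non-Einstein metric (Theorem \ref{hij}).
\item If the Cotton tensor vanishes, no derivative of the curvature is needed, even when $R$ is not constant (Theorem \ref{cotton}).
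\item The bound is attained by every left-invariant metric on $S^3$ up to the first occurrence of harmonic spinors (Theorem \ref{hom}), and by \emph{all} metrics close to one of these (Theorem \ref{open}). This extends the formula of Kling and Schueth \cite{KS} for the smallest eigenvalue on $S^3$ beyond positive scalar curvature.
\item Non-Einstein manifolds attaining a positive bound in \cite[Theorem 4.1]{K1} exist for $n=3$ and do not exist for $n\ge4$ (Example \ref{limit}, Corollary \ref{strict}).
\end{enumerate}

The use of modified twistor operators is taken from \cite{FK,K1}, and Lemma \ref{div} below extends the identity \cite[Lemma 1.4]{FK} for eigenspinors from the Ricci tensor to arbitrary symmetric tensors. Scalar weights go back to \cite{Hij}, and optimizing a pointwise bound over auxiliary data is the idea of Barta's inequality \cite{Ba}. Codazzi and divergence free tensors were used in a different way by Friedrich and Kim \cite{FKim2,Kim}, who compare $D$ with a second operator of Dirac type. Estimates based on the Weyl tensor \cite[Sections 4 and 5]{K2} or on special holonomy use other information, and we do not claim to recover them.

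\section{The weighted Weitzenb\"ock formula and the main estimate}

We write $S$ for the spinor bundle and $(\cdot,\cdot)$ for the real part of its Hermitian product. Further, $(e_i)$ is a local orthonormal frame, $\nabla_i=\nabla_{e_i}$ and $\Delta=-\dv\nabla$. Vectors act on $S$ by Clifford multiplication. This action is skew-adjoint and satisfies $X\cdot X=-|X|^2$. The only curvature identity needed in this section is the standard formula (see \cite[(14)]{FK})
\begin{equation}\label{half}
\sum_j e_j\cdot\nabla^2_{e_j,X}\psi=\nabla_XD\psi+\tfrac12\Ric(X)\cdot\psi .
\end{equation}
For $\Phi\in T^*M\otimes S$ with components $\Phi_i$ and a symmetric endomorphism $h$ of $TM$ put
\[
\cl(\Phi)=\sum_ie_i\cdot\Phi_i,\qquad h[\Phi]=\sum_{i,j}g(h(e_i),e_j)\,(\Phi_i,\Phi_j).
\]

A \emph{weight} is a triple $w=(h,Y,V)$, where $h$ is a smooth field of positive definite symmetric endomorphisms of $TM$ and $Y,V$ are smooth vector fields. Fix a weight and a real number $\lambda$, and let $\chi=1/\tr(h^{-1})$. We define endomorphisms of $S$ by
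\begin{align*}
H_X&=h(X)+g(Y,X), &
B_X&=2g(V,X)-\tfrac12\sum_je_j\cdot(\nabla_jH)_X,\\
C&=\sum_ih^{-1}(e_i)\cdot B_{e_i}, & C_\lambda&=C-(n-2)\lambda ,
\end{align*}
where $(\nabla_jH)_X=(\nabla_jh)(X)+g(\nabla_jY,X)$. We abbreviate $H_i=H_{e_i}$ and $B_i=B_{e_i}$. For a spinor field $\psi$ we define vector fields $W_\psi$ and $X_\psi$ by
\begin{gather}
g(W_\psi,e_j)=\sum_i(e_j\cdot\nabla_i\psi,H_i\psi)-(D\psi,H_j\psi),\label{W}\\
X_\psi=\tfrac12W_\psi+|\psi|^2\big(V+\tfrac\lambda2Y\big).\notag
\end{gather}
Finally, for $\varphi\in S_x$ and $\Phi\in T_x^*M\otimes S_x$ let
\[
\LL(\varphi,\Phi)=h[\Phi]+\sum_i\big(\Phi_i,(\lambda h(e_i)+B_i)\varphi\big)
+\big(\tfrac14\langle h,\Ric\rangle+\dv V\big)|\varphi|^2 .
\]

\begin{lem}\label{div}
Let $\psi$ be any spinor field. At each point where $D\psi=\lambda\psi$ we have $\dv X_\psi=\LL(\psi,\nabla\psi)$.
\end{lem}

\begin{proof}
Differentiate (\ref{W}) in a frame that is parallel at the given point. By (\ref{half}), the terms containing second derivatives of $\psi$ add up to
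\[
\tfrac12\sum_i(\Ric(e_i)\cdot\psi,H_i\psi)=\tfrac12\langle h,\Ric\rangle|\psi|^2 .
\]
The terms containing derivatives of $H$ are
\[
-\sum_{i,j}\big(\nabla_i\psi,e_j\cdot(\nabla_jH)_{e_i}\psi\big)-\big(D\psi,(\dv h+\dv Y)\psi\big),
\]
where $\dv h$ is the vector $\sum_j(\nabla_jh)(e_j)$. Since $e_j\cdot h(e_i)=-h(e_i)\cdot e_j-2g(h(e_i),e_j)$, the remaining terms are
\begin{multline*}
\sum_{i,j}(e_j\cdot\nabla_i\psi,H_i\nabla_j\psi)-\sum_j(D\psi,H_j\nabla_j\psi)\\
=2h[\nabla\psi]+2\sum_i(\nabla_i\psi,h(e_i)\cdot D\psi)-2(\nabla_Y\psi,D\psi).
\end{multline*}
Now put $D\psi=\lambda\psi$. The term with $\dv h$ vanishes, and the terms with $\dv Y$ and $\nabla_Y\psi$ combine to $-\lambda\dv(|\psi|^2Y)$. It remains to divide by $2$ and to add $\dv(|\psi|^2V)=2(\nabla_V\psi,\psi)+|\psi|^2\dv V$.
\end{proof}

For $w=(\id,0,0)$ this is the Schr\"odinger--Lichnerowicz formula. The part involving $Y$ expresses the known conservation law for the energy-momentum tensor of an eigenspinor (cf.\ \cite{FKim1}).

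To complete the square in $\LL$ we introduce
\[
\Omega_X=\tfrac12\big(\lambda X+B_{h^{-1}(X)}+\chi\,h^{-1}(X)\cdot C_\lambda\big)
\]
and the selfadjoint endomorphism
\begin{equation}\label{F}
F(\lambda)=\langle h,\Ric\rangle+\dv(4V+\lambda Y)-\lambda^2\tr h-\sum_iB_i^*B_{h^{-1}(e_i)}+\chi\,C_\lambda^*C_\lambda .
\end{equation}

\begin{lem}\label{square}
We have $\cl(\Omega\varphi)=-\lambda\varphi$. If $\cl(\Phi)=\lambda\varphi$, then
\[
\LL(\varphi,\Phi)=h[\Phi+\Omega\varphi]+\tfrac14(F(\lambda)\varphi,\varphi).
\]
In particular,
\begin{equation}\label{min}
\tfrac14(F(\lambda)\varphi,\varphi)=\min\{\LL(\varphi,\Phi):\ \cl(\Phi)=\lambda\varphi\}.
\end{equation}
\end{lem}

\begin{proof}
First, $2\cl(\Omega\varphi)=(-n\lambda+C-C_\lambda)\varphi=-2\lambda\varphi$. Choose the frame so that $h(e_i)=h_ie_i$ at the given point, and put $G_i=\lambda h_ie_i+B_i$. Then
\[
\Phi_i+\frac{G_i\varphi}{2h_i}=(\Phi+\Omega\varphi)_i-\frac{\chi}{2h_i}\,e_i\cdot C_\lambda\varphi .
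\]
The two terms on the right are orthogonal for the quadratic form $h[\cdot]$, because $\cl(\Phi+\Omega\varphi)=0$. Applying this form to both sides gives
\begin{equation}\label{sq}
h[\Phi]+\sum_i(\Phi_i,G_i\varphi)+\sum_i\frac{|G_i\varphi|^2}{4h_i}=h[\Phi+\Omega\varphi]+\frac\chi4|C_\lambda\varphi|^2 .
\end{equation}
The symmetry of $\nabla_jh$ yields
\[
\sum_ie_i\cdot B_i=2V+\dv h-\tfrac12\nabla\tr h-\tfrac12\sum_{i,j}g(\nabla_jY,e_i)\,e_i\cdot e_j .
\]
Vectors and products $e_i\cdot e_j$ with $i\ne j$ are skew-adjoint. Therefore
\begin{equation}\label{trB}
\sum_i(e_i\cdot\varphi,B_i\varphi)=-\tfrac12|\varphi|^2\dv Y ,
\end{equation}
and so $\sum_i h_i^{-1}|G_i\varphi|^2=(\lambda^2\tr h-\lambda\dv Y)|\varphi|^2+\sum_ih_i^{-1}|B_i\varphi|^2$. Together with (\ref{sq}) this proves the lemma.
\end{proof}

Let $Q=\nabla+\Omega$. This is a linear connection on $S$, and $\cl(Q\psi)=D\psi-\lambda\psi$. The two lemmas combine to the formula on which the paper rests.

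\begin{thm}\label{weitz}
For every weight and every solution of $D\psi=\lambda\psi$,
\begin{equation}\label{WF}
h[Q\psi]+\tfrac14(F(\lambda)\psi,\psi)=\dv X_\psi .
\end{equation}
\end{thm}

For a unit spinor $\varphi$ we have $(F(\lambda)\varphi,\varphi)=-a\lambda^2+2c\lambda+b$, where
\[
a=\tr h-\frac{(n-2)^2}{\tr (h^{-1})},\qquad b=(F(0)\varphi,\varphi),\qquad c=\tfrac12\dv Y-(n-2)\chi\,(C\varphi,\varphi).
\]
Here $a>0$, since $\tr h\cdot\tr(h^{-1})\ge n^2$. We write $F(\lambda)>0$ if $F(\lambda)$ is positive definite at every point of $M$.

\begin{thm}\label{main}
Let $w$ be a weight on a closed Riemannian spin manifold.
\begin{enumerate}
\item[(i)] If $F(\lambda)>0$, then $\lambda$ is not an eigenvalue of $D$.
\item[(ii)] If $F(0)>0$, then $\ker D=0$, and every eigenvalue satisfies $\lambda\ge\Lambda_+(w)$ or $\lambda\le-\Lambda_-(w)$, where
\[
\Lambda_\pm(w)=\min_{\varphi\in S,\ |\varphi|=1}\frac{\sqrt{ab+c^2}\pm c}{a}\ >0 .
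\]
\item[(iii)] In the situation of {\rm(ii)}, let $\lambda=\pm\Lambda_\pm(w)$. Then $\ker(D-\lambda)=\ker Q$. Thus the bound is attained if and only if $Q\psi=0$ has a nontrivial solution.
\end{enumerate}
\end{thm}

\begin{proof}
Integration of (\ref{WF}) gives (i). If $b>0$, the polynomial $-a\lambda^2+2c\lambda+b$ is positive between its roots $(c\pm\sqrt{ab+c^2})/a$, which have opposite signs. This gives (ii). In (iii) we have $F(\lambda)\ge0$, so the integral of (\ref{WF}) shows that $Q\psi=0$ for each eigenspinor. The converse follows from $\cl(Q\psi)=D\psi-\lambda\psi$.
\end{proof}

A cruder version involves no Clifford algebra at all.

\begin{cor}
For every positive definite $h$ and every eigenvalue $\lambda$,
\[
\lambda^2\ \ge\ \min_M\frac{\langle h,\Ric\rangle-\frac n4\sum_j\tr\big(h^{-1}(\nabla_jh)^2\big)}{\tr h}.
\]
If the numerator is everywhere positive for some $h$, then $\ker D=0$.
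\end{cor}

\begin{proof}
Take $Y=V=0$, omit the last term of (\ref{F}), and use $|B_i\varphi|^2\le\frac n4\sum_j|(\nabla_jh)(e_i)|^2|\varphi|^2$ in an eigenframe of $h$.
\end{proof}

\section{The endomorphism $F$ for special weights}

Recall that a symmetric tensor $m$ is a Codazzi tensor if $(\nabla_Xm)(X')=(\nabla_{X'}m)(X)$ for all $X,X'$.

\begin{prop}\label{cod}
Let $m$ be a Codazzi tensor such that $h=m-\frac12(\tr m)\id$ is positive definite. For the weight $(h,0,0)$ we have $F(\lambda)=\langle h,\Ric\rangle-a\lambda^2$. In particular, this holds for every parallel positive definite $h$.
\end{prop}

\begin{proof}
We have $\sum_je_j\cdot(\nabla_jm)(X)=\sum_je_j\cdot(\nabla_Xm)(e_j)=-X(\tr m)$. Hence
\[
B_X=\tfrac12X(\tr m)+\tfrac14(\nabla\tr m)\cdot X=X\cdot U,\qquad U=-\tfrac14\nabla\tr m ,
\]
and $C=-U/\chi$. The last two terms of (\ref{F}) are therefore $-|U|^2/\chi$ and $|U|^2/\chi+\chi(n-2)^2\lambda^2$. If $h$ is parallel, then $B=0$.
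\end{proof}

For the other weights we split off the twistor part. Put
\[
r_0=\frac{n-2}{n}.
\]
Let $|\varphi|=1$. The solutions of $\cl(\Phi)=\lambda\varphi$ are given by $\Phi_i=P_i-\frac\lambda ne_i\cdot\varphi$ with $\cl(P)=0$. Expanding $\LL$ and using (\ref{trB}), we find
\begin{equation}\label{tw}
\begin{split}
\LL(\varphi,\Phi)={}&h[P]+\sum_i\big(P_i,(r_0\lambda h(e_i)+B_i)\varphi\big)\\
&-\frac{n-1}{n^2}\lambda^2\tr h+\frac14\langle h,\Ric\rangle+\dv\Big(V+\frac{\lambda}{2n}Y\Big).
\end{split}
\end{equation}
Since $\cl(P)=0$, the sum does not change if we replace $h$ in it by its traceless part, or add to $B_X$ a term $X\cdot U$ with a vector field $U$.

Let $Z=\Ric-\frac Rn\id$, and let $\kappa$ be the smallest eigenvalue of $\Ric$ on $M$. We use the following endomorphisms from \cite{K1}:
\begin{gather*}
A_X=\tfrac14\sum_j\big((\nabla_j\Ric)(X)\cdot e_j-e_j\cdot(\nabla_j\Ric)(X)\big),\qquad A^0_X=A_X-\tfrac1{4n}X\cdot\nabla R,\\
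T=\sum_i\big(\Ric(e_i)\cdot A_{e_i}+A_{e_i}\cdot\Ric(e_i)\big).
\end{gather*}
As in \cite{K1,K2}, with extrema taken over all unit spinors, put
\[
\varepsilon=\max\sum_i|A_{e_i}\varphi|^2,\qquad \vartheta=\max\sum_i|A^0_{e_i}\varphi|^2,\qquad\tau=\min\,(T\varphi,\varphi).
\]
One has $\sum_ie_i\cdot A_{e_i}=-\frac14\nabla R$ \cite[(6)]{K1}. So $A^0\varphi$ is the orthogonal projection of $A\varphi$ onto $\ker\cl$, and $\vartheta\le\varepsilon$. For $\rho\in\R$ and $|\varphi|=1$ the same identity gives
\[
N(\rho,\varphi):=\sum_i\big|(\rho Z(e_i)+A^0_{e_i})\varphi\big|^2=\rho^2|Z|^2-\rho\,(T\varphi,\varphi)+\sum_i|A^0_{e_i}\varphi|^2 .
\]
We will use the two bounds
\begin{equation}\label{N}
N(\rho,\varphi)\le\rho^2|Z|^2-\rho\tau+\varepsilon\quad(\rho\ge0),\qquad N(\rho,\varphi)\le2\rho^2|Z|^2+2\vartheta\quad(\rho\in\R).
\end{equation}

The tensor $k=\Ric+\big(\frac14(R_{\max}-R)-\kappa\big)\id$ is nonnegative. It equals $Z+\sigma\,\id$, where
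\[
0\le\sigma:=\frac Rn-\kappa+\frac{R_{\max}-R}{4}\ \le\ \delta:=\frac{R_{\max}}n-\kappa+\frac{R_{\max}-R_{\min}}4 .
\]

\begin{prop}\label{ric}
Let $t\ge0$ and $w_t=(\id+2tk,0,0)$. For all $\lambda,\rho\in\R$ and all unit spinors $\varphi$,
\[
\frac14(F(\lambda)\varphi,\varphi)\ge\frac t2|Z|^2-(1+2t\sigma)\Big(\frac{n-1}n\lambda^2-\frac R4\Big)-\frac{nt\sigma}2(\rho-r_0\lambda)^2-t^2N(\rho,\varphi).
\]
\end{prop}

\begin{proof}
The contracted Bianchi identity gives $\sum_je_j\cdot(\nabla_j\Ric)(X)=-2A_X-\frac12X(R)$. It follows that $B_X=2t(A_X-\frac18X\cdot\nabla R)$, and (\ref{tw}) becomes
\begin{align*}
\LL={}&|P|^2+2t\,k[P]+2t\sum_i\big(P_i,(r_0\lambda Z(e_i)+A^0_{e_i})\varphi\big)\\
&-(1+2t\sigma)\Big(\frac{n-1}n\lambda^2-\frac R4\Big)+\frac t2|Z|^2 .
\end{align*}
Evaluating the nonnegative form $k[\cdot]$ on $P_i+\frac12(r_0\lambda-\rho)e_i\cdot\varphi$, we get
\[
k[P]+(r_0\lambda-\rho)\sum_i(P_i,Z(e_i)\cdot\varphi)\ge-\frac{n\sigma}4(\rho-r_0\lambda)^2 .
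\]
Moreover, $|P|^2+2t\sum_i(P_i,(\rho Z(e_i)+A^0_{e_i})\varphi)\ge-t^2N(\rho,\varphi)$. The claim now follows from (\ref{min}).
\end{proof}

\begin{prop}\label{conf}
Let $f>0$ and $y$ be functions, and let $\nabla^2_0y$ be the traceless Hessian of $y$. For the weight $(f\,\id,\nabla y,V)$,
\begin{align*}
F(\lambda)={}&f\Big(R-\frac{4(n-1)}n\lambda^2\Big)+4\dv V-\frac{2\lambda}n\Delta y\\
&-\frac1f\Big(\frac{n-1}n|2V+\nabla f|^2+\frac14|\nabla_0^2y|^2\Big).
\end{align*}
\end{prop}

\begin{proof}
With $v=2V+\nabla f$ we have $B_X=g(v,X)+\frac12X\cdot\nabla f-\frac12\nabla_X\nabla y$. Thus the sum in (\ref{tw}) is the scalar product of $P$ with
\[
\big(g(v,e_i)+\tfrac1ne_i\cdot v\big)\varphi-\tfrac12(\nabla^2_0y)(e_i)\cdot\varphi .
\]
These two terms lie in $\ker\cl$, are orthogonal, and have squared lengths $\frac{n-1}n|v|^2$ and $\frac14|\nabla_0^2y|^2$. Now minimize over $P$ and apply (\ref{min}).
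\end{proof}

\section{Explicit lower bounds for the eigenvalues}

For $t,r\ge0$ we set
\begin{gather*}
\zeta=|\Ric|^2_{\min}-(\kappa R)_{\max}+\tfrac14R_{\min}(R_{\max}-R_{\min}),\qquad p(r)=1+\frac{n^2(r-r_0)^2}{4(n-1)},\\
\alpha(t,r)=1+2t\delta\,p(r)+\frac n{n-1}r^2t^2|Z|^2_{\max},\\
\beta(t)=\frac n{4(n-1)}\big(R_{\min}+2t\zeta-4t^2\varepsilon\big),\qquad\gamma(t)=\frac{n\tau t^2}{2(n-1)} .
\end{gather*}

\begin{thm}\label{expl}
Let $t,r\ge0$. Every eigenvalue $\lambda\ge0$ satisfies $\alpha\lambda^2-2r\gamma\lambda\ge\beta$. Hence $\ker D=0$ if $\beta(t)>0$. If $\beta(t)\ge0$, every positive eigenvalue satisfies
\begin{equation}\label{E1}
\lambda\ \ge\ \lambda(t,r):=\frac{\sqrt{\alpha\beta+r^2\gamma^2}+r\gamma}{\alpha}.
\end{equation}
Moreover, every eigenvalue of either sign satisfies
\begin{equation}\label{E2}
\lambda^2\ \ge\ \frac n{4(n-1)}\cdot\frac{R_{\min}+2t\zeta-8t^2\vartheta}{1+2t\delta\,p(r)+\frac{2n}{n-1}r^2t^2|Z|^2_{\max}} .
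\end{equation}
\end{thm}

\begin{proof}
By Theorem \ref{main}(i) for the weight $w_t$, there is a unit spinor $\varphi$ with $(F(\lambda)\varphi,\varphi)\le0$. Put $\omega=\frac{n-1}np(r)\lambda^2$. At the base point of $\varphi$, Proposition \ref{ric} with $\rho=r\lambda$ gives
\begin{equation}\label{pt}
\frac{n-1}n\lambda^2-\frac R4+2t\Big(\sigma\Big(\omega-\frac R4\Big)-\frac14|Z|^2\Big)+t^2N(r\lambda,\varphi)\ge0 .
\end{equation}
The case $t=0$ yields (\ref{fr}), so $\omega\ge\max\{0,R_{\min}/4\}$. Consequently
\begin{align*}
\sigma\Big(\omega-\frac R4\Big)-\frac{|Z|^2}4
&=\Big(\frac Rn-\kappa\Big)\omega-\frac{|\Ric|^2-\kappa R}4+\frac{R_{\max}-R}4\Big(\omega-\frac R4\Big)\\
&\le\delta\omega-\frac\zeta4 .
\end{align*}
Therefore
\[
\big(1+2t\delta\,p(r)\big)\lambda^2+\frac n{n-1}t^2N(r\lambda,\varphi)\ge\frac n{4(n-1)}(R_{\min}+2t\zeta).
\]
The two bounds in (\ref{N}) give the assertions.
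\end{proof}

We have $p(1)=\frac n{n-1}$. So for $r=1$, (\ref{E1}) is the estimate of \cite[Theorem 4.1]{K1}, and (\ref{E2}) is that of \cite[Theorem 3.1]{K2} with parameter $2t$. The choice $r=r_0$ lowers $p$ to $1$ and multiplies the coefficient of $|Z|^2_{\max}$ by $(n-2)^2/n^2$.

\begin{cor}\label{strict}
Suppose that $M$ is not Einstein, and let $t>0$.
\begin{enumerate}
\item[(i)] If the bound {\rm(\ref{E2})} is positive, it is strictly larger for $r=r_0$ than for $r=1$.
\item[(ii)] If $n\ge4$, $\beta(t)\ge0$ and $\lambda(t,1)>0$, then $\lambda(t,r_0)>\lambda(t,1)$. In particular, Kirchberg's bound $\lambda(t,1)$ is not an eigenvalue.
\end{enumerate}
\end{cor}

\begin{proof}
Since $|Z|_{\max}>0$, statement (i) is clear, and $\alpha(t,r_0)<\alpha(t,1)$. By \cite[Corollary 3.1]{K1}, $T$ is Clifford multiplication by a $3$-form. For $n\ge4$ a product of three distinct $e_i$ anticommutes with a fourth one, so $T$ is traceless and $\gamma\le0$. Then $\lambda(t,1)>0$ forces $\beta>0$, and $\lambda(t,r)$ is the positive solution of $\alpha\lambda^2+2r|\gamma|\lambda=\beta$. For $\lambda>0$ the left side is strictly smaller at $r=r_0$ than at $r=1$.
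\end{proof}

Suppose that $R$ is a positive constant. The estimates with $r=1$ then improve (\ref{fr}) only if $|Z|^2_{\min}>\frac R{n-1}(\frac Rn-\kappa)$, see \cite[(29)]{K1}. This fails whenever $Z$ is small compared with $R$. No such threshold is needed.

\begin{cor}\label{gap}
Let $R_{\min}>0$ and $z=|Z|_{\min}>0$, and put $\eta=R_{\min}+4\vartheta/z^2$. Then every eigenvalue satisfies
\[
\lambda^2\ \ge\ \frac n{4(n-1)}\Big(R_{\min}+\frac{z^2}{2\eta+2\delta+z^2/\eta}\Big).
\]
\end{cor}

\begin{proof}
Let $\xi=\frac{n-1}n\lambda^2-\frac14R_{\min}\ge0$. By (\ref{pt}) with $r=r_0$ and by (\ref{N}), there is a point at which
\[
(1+2t\delta)\xi+2t^2\vartheta\ge\big(\tfrac t2-2t^2r_0^2\lambda^2\big)|Z|^2 .
\]
The left side is nonnegative, so we may replace $|Z|$ by $z$ whatever the sign of the bracket. Since $r_0^2\lambda^2\le\xi+\frac14R_{\min}$, we obtain $(1+2t\delta+2t^2z^2)\,\xi\ge\frac t2z^2(1-t\eta)$. Take $t=1/(2\eta)$.
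\end{proof}

\begin{NB}
If the curvature tensor is harmonic, then $R$ is constant and $N(\rho,\varphi)=\rho^2|Z|^2$. The argument just used then allows us to replace $|Z|$ by $|Z|_{\min}$ in (\ref{pt}). With $r=1$ and the best $t$ this gives the bound of \cite[Theorem 3.1]{FK}. Again $r=r_0$ gives a strictly larger one.
\end{NB}

In that situation we can also drop the assumption that $R$ is constant.

\begin{thm}\label{cotton}
Suppose that the Cotton tensor vanishes, that is, $\Ric-\frac R{2(n-1)}\id$ is a Codazzi tensor. This holds, for instance, if $M$ is locally conformally flat. Let $\kappa_i$ be the eigenvalues of $\Ric$, and let $s\in\R$ be such that the functions $h_i=\kappa_i-\frac{nR}{4(n-1)}+s$ are positive on $M$. Then every eigenvalue of $D$ satisfies
\[
\lambda^2\ \ge\ \min_M\frac{|\Ric|^2-\frac n{4(n-1)}R^2+sR}{\sum_ih_i-(n-2)^2\big(\sum_ih_i^{-1}\big)^{-1}} .
\]
\end{thm}

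\begin{proof}
Apply Proposition \ref{cod} to $m=\Ric-\big(\frac R{2(n-1)}+\frac{2s}{n-2}\big)\id$, for which $h$ has the eigenvalues $h_i$. Then use Theorem \ref{main}(i).
\end{proof}

Next let $\mu_1$ be the first eigenvalue of the Yamabe operator $4\frac{n-1}{n-2}\Delta+R$. Hijazi's inequality reads $\lambda^2\ge\frac n{4(n-1)}\mu_1$.

\begin{thm}\label{hij}
Let $\mu_1>0$. There is a weight with $F(0)>0$ and $\Lambda_\pm^2=\frac n{4(n-1)}\mu_1$. If $M$ is not Einstein, then for each sign there is a weight with $F(0)>0$ and $\Lambda_\pm^2>\frac n{4(n-1)}\mu_1$.
\end{thm}

\begin{proof}
Let $u>0$ be an eigenfunction for $\mu_1$. Put $f=u^{-2/(n-2)}$ and $V=-\frac{n-1}{n-2}f\,\nabla\log u$. Then
\[
2V+\nabla f=-\frac{2n}{n-2}f\,\nabla\log u,\qquad\dv V=\frac{n-1}{n-2}f\Big(\frac{\Delta u}u+\frac n{n-2}|\nabla\log u|^2\Big).
\]
For the weight $(f\,\id,0,V)$, Proposition \ref{conf} gives $F(\lambda)=f\big(\mu_1-\frac{4(n-1)}n\lambda^2\big)$. This proves the first claim. Let $\lambda$ be one of the two zeros of this expression. The condition $F(0)>0$ is open, so it suffices to achieve $F(\lambda)>0$ by an arbitrarily small change of the weight.

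Suppose that $u$ is not constant. Put $\phi=u^{2(n-1)/(n-2)}$ and consider $(f\,\id,-s\lambda\nabla\phi,V+sU)$ for a vector field $U$. Proposition \ref{conf} gives
\[
F(\lambda)=s\Big(\frac4\phi\dv(\phi U)+\frac{2\lambda^2}n\Delta\phi\Big)+O(s^2).
\]
Every function with integral zero is a divergence, and $\int_M\phi\,\Delta\phi>0$. So $U$ can be chosen to make the bracket a positive constant.

If $u$ is constant, then $R=\mu_1$ and we may take $u=1$. For the weight $(\id+sZ,0,sU)$, formulas (\ref{tw}) and (\ref{min}) give $F(\lambda)=s(|Z|^2+4\dv U)+O(s^2)$. As $Z\not\equiv0$, the bracket can again be made a positive constant. In both cases $F(\lambda)>0$ for small $s>0$.
\end{proof}

\begin{exa}
Let $M=M_1^{n_1}\times M_2^{n_2}$ be a product of closed spin manifolds with $n_1\ge2$ and scalar curvatures $R_1,R_2$. Let $h$ be equal to $1$ on $TM_1$ and to a constant $s>0$ on $TM_2$. As $s\to(n_1-2)/n_1$ we have $a\to4(n_1-1)/n_1$. Proposition \ref{cod} thus yields
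\[
\lambda^2\ge\min_M\frac{n_1R_1+(n_1-2)R_2}{4(n_1-1)} .
\]
Equality holds if $M_1$ has a real Killing spinor and $M_2$ has a parallel spinor, because the eigenvalues of $D^2$ add under products. So the method is sharp on non-Einstein manifolds of every dimension. On $S^2\times T^2(1)$ and $S^2\times F^2\times T^2(\rho)$, the test cases of \cite[Examples 4.1 and 4.2]{K1} with $S^2$ the unit sphere, it gives $\lambda^2\ge1$. The bounds found there are $0.116$ and at most about $0.354$, respectively.
\end{exa}

\section{The limiting case in dimension three}

Let $n=3$, and orient $M$ so that $X\cdot X'$ acts on $S$ as $-g(X,X')+X\times X'$. The bundle $S$ is a right quaternionic line bundle. Multiplication by a unit quaternion is a parallel isometry that commutes with Clifford multiplication. We write $i_1,i_2,i_3$ for the imaginary units, and $(\cdot,\cdot)$ also for the Euclidean product on $\HH$.

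To a weight we attach the endomorphism
\[
K(X)=(\tr h)X-h(X)+Y\times X .
\]
Every endomorphism of $TM$ has this form for a unique symmetric $h$ and a unique $Y$. From $h(X)\times X'+X\times h(X')=(\tr h-h)(X\times X')$ we get $H_i^*e_j-H_j^*e_i=K(e_j\times e_i)$. Hence (\ref{W}) reads
\begin{equation}\label{W3}
g(W_\psi,e_j)=\sum_i\big(K(e_j\times e_i)\cdot\nabla_i\psi,\psi\big).
\end{equation}

Let $\psi$ be a solution of $D\psi=\lambda\psi$ without zeros. The equations $E_l\cdot\psi=\psi i_l$, $l=1,2,3$, define an orthonormal frame. Put $J_l=|\psi|^2E_l$, so that $g(J_l,X)=(X\cdot\psi,\psi i_l)$. Then
\begin{equation}\label{J}
\dv J_l=(D\psi,\psi i_l)-(\psi,(D\psi)i_l)=0 .
\end{equation}

\begin{lem}\label{exact}
If a weight satisfies $X_\psi=0$ and $\curl(K^*J_l)=4J_l$ for $l=1,2,3$, then $F(\lambda)=0$ on $M$.
\end{lem}

\begin{proof}
Write an arbitrary spinor field as $\varphi=\psi f$ with $f:M\to\HH$. Then $\nabla\varphi=(\nabla\psi)f+\psi\,df$ and $(D-\lambda)\varphi=\psi\sum_li_lE_l(f)$. Let $\theta_l$ be the vector field dual to the $1$-form $(i_l\,df,f)$. By (\ref{W3}),
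\[
X_\varphi=|f|^2X_\psi+\tfrac12\sum_l\theta_l\times K^*J_l .
\]
The hypotheses and the rule $\dv(U\times U')=g(\curl U,U')-g(U,\curl U')$ give
\[
\dv X_\varphi=\tfrac12\sum_lg(\curl\theta_l,K^*J_l)-2|\psi|^2\Big(\sum_li_lE_l(f),f\Big).
\]
The first term is a quadratic form in $df$ that does not involve the value of $f$. The second term vanishes at each point where $D\varphi=\lambda\varphi$.

Fix $x$ and $f(x)$, and let $df_x$ range over the linear space defined by $\sum_li_lE_l(f)=0$. Then $\Phi=(\nabla\varphi)_x$ ranges over all solutions of $\cl(\Phi)=\lambda\varphi(x)$. By Lemma \ref{div}, $\LL(\varphi(x),\Phi)$ is a quadratic form in $df_x$. By (\ref{min}) it has a minimum, and the minimum of a quadratic form is $0$. Hence $(F(\lambda)\varphi(x),\varphi(x))=0$. As $\varphi(x)$ is arbitrary, $F(\lambda)=0$.
\end{proof}

Regard $S^3$ as the group of unit quaternions. For $\ell_1,\ell_2,\ell_3>0$ let $g_\ell$ be the metric with positive orthonormal frame $e_j(q)=qi_j/\ell_j$. Every left-invariant metric is isometric to some $g_\ell$ \cite{Mi}. Put
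\[
\nu=\frac{2(\ell_1\ell_2+\ell_2\ell_3+\ell_3\ell_1)-\ell_1^2-\ell_2^2-\ell_3^2}{2\ell_1\ell_2\ell_3}.
\]
Kling and Schueth \cite{KS} showed that $\nu$ is an eigenvalue. Using representation theory, they proved that it has the smallest absolute value if $R>0$. The condition $R>0$ means that $\ell_1,\ell_2,\ell_3$ satisfy the strict triangle inequalities. The weaker condition $\nu>0$ means that $\sqrt{\ell_1},\sqrt{\ell_2},\sqrt{\ell_3}$ do.

\begin{thm}\label{hom}
Let $\nu>0$, and let $w=(h,0,0)$ be the weight on $(S^3,g_\ell)$ with $h(e_j)=\ell_je_j$. Then $F(0)>0$ and $\Lambda_-(w)\ge\Lambda_+(w)=\nu$. The number $\nu$ is an eigenvalue whose eigenspace has quaternionic dimension one, and $\nu^2$ is the smallest eigenvalue of $D^2$.
\end{thm}

\begin{proof}
Put $x_1=(\ell_2^2+\ell_3^2-\ell_1^2)/(2\ell_1\ell_2\ell_3)$ and define $x_2,x_3$ cyclically. Then $x_2+x_3=\ell_1/(\ell_2\ell_3)$ and $[e_2,e_3]=2(x_2+x_3)e_1$, and cyclically. So the Levi-Civita connection is $\nabla_je_i=2x_j\,e_j\times e_i$. In this frame, spinor fields are $\HH$-valued functions, $e_j$ acts by left multiplication with $i_j$, and $\nabla_j\varphi=e_j(\varphi)+x_ji_j\varphi$. The field $\psi(q)=\bar q$ satisfies
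\[
\nabla_j\psi=(x_j-\ell_j^{-1})\,e_j\cdot\psi,\qquad D\psi=\sum_j(\ell_j^{-1}-x_j)\psi=\nu\psi .
\]

We check the hypotheses of Lemma \ref{exact}. The endomorphism $K$ is diagonal, with $K(e_1)=(\ell_2+\ell_3)e_1$ and cyclically. Thus $K(e_j\times e_i)\perp e_i$, and (\ref{W3}) gives $X_\psi=0$. The components of $J_l=E_l$ in our frame are those of the imaginary quaternion $\bar qi_lq$. Their derivatives along $e_j$ are the components of $-2\ell_j^{-1}e_j\times J_l$. Hence
\[
\curl(KJ_l)=2\sum_je_j\times\Big(x_j\,e_j\times KJ_l-\ell_j^{-1}K(e_j\times J_l)\Big).
\]
The right side is a linear map applied to $J_l$. This map multiplies $e_1$ by
\[
2\Big(-\frac{\ell_1(\ell_2+\ell_3)}{\ell_2\ell_3}+\frac{\ell_1+\ell_2}{\ell_2}+\frac{\ell_1+\ell_3}{\ell_3}\Big)=4,
\]
and likewise $e_2$ and $e_3$. Lemma \ref{exact} yields $F(\nu)=0$.

For any constant diagonal tensor $h$ with entries $h_i$ we have $(\nabla_jh)(e_i)=2x_j(h_i-h)(e_j\times e_i)$. Therefore
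\begin{equation}\label{B3}
B_1=\big(x_2(h_1-h_3)+x_3(h_1-h_2)\big)e_1 ,
\end{equation}
and cyclically. With $h_i=\ell_i$ it follows that $C$ is the scalar
\[
C=\frac1{2(\ell_1\ell_2\ell_3)^2}\sum_{\rm cyclic}\ell_1(\ell_2^2+\ell_3^2-\ell_1^2)(\ell_2-\ell_3)^2 .
\]
We claim that $C\ge0$. By symmetry, assume $\ell_1\ge\ell_2\ge\ell_3$. Then the third summand is nonnegative, and the first two add up to at least
\[
(\ell_1^2-\ell_2^2)\big(\ell_2(\ell_1-\ell_3)^2-\ell_1(\ell_2-\ell_3)^2\big).
\]
This is nonnegative because $\ell_2(\ell_1-\ell_3)\ge\ell_1(\ell_2-\ell_3)$ and $\ell_1-\ell_3\ge\ell_2-\ell_3\ge0$.

By (\ref{F}), $F(-\nu)=F(\nu)+4\chi C\nu\ge0$. Since $F$ is strictly concave in $\lambda$, it is positive on $(-\nu,\nu)$. Theorem \ref{main} now gives the assertions. In particular, the eigenspace of $\nu$ consists of parallel sections for the connection $Q$, so it equals $\psi\HH$.
\end{proof}

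The range $\nu>0$ is optimal, since $\psi$ is harmonic when $\nu=0$. The limiting case also persists when all symmetry is destroyed.

\begin{thm}\label{open}
There is a $C^\infty$-open set of metrics on $S^3$, containing every $g_\ell$ with $\nu>0$, on which the first positive eigenvalue of $D$ equals
\[
\max\{\Lambda_+(w):\ w\text{ is a weight with }F(0)>0\}.
\]
\end{thm}

\begin{proof}
By Theorem \ref{main} it suffices to find, for each metric $g'$ near $g_\ell$, a weight $w'$ with $F'(0)>0$ for which $\Lambda_+(w')$ is an eigenvalue. Primes refer to $g'$, and all limits are taken in $C^\infty$ as $g'\to g_\ell$. We keep $\psi$, $w$ and $K$ from the previous proof.

Orthonormalize $(e_j)$ with respect to $g'$. Then $D'$ becomes an $\HH$-linear elliptic operator on $\HH$-valued functions, and its coefficients converge to those of $D$. By standard perturbation theory \cite[Chapter IV, \S3]{Ka}, the spectral projection $\Pi'$ for a small circle around $\nu$ converges to that of $D$ on every Sobolev space. So its image has real dimension four. Eigenspaces are $\HH$-modules, hence this image is the eigenspace of a single eigenvalue $\nu'$, and $\nu'\to\nu$. The eigenspinor $\psi'=\Pi'\psi$ converges to $\psi$ and therefore has no zeros.

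Let $\omega_l$ be the $1$-form dual to $KJ_l$ with respect to $g_\ell$. The $2$-forms $4\,\iota_{J_l'}\mathrm{vol}'-d\omega_l$ are closed by (\ref{J}), and they tend to zero. Since $H^2(S^3;\R)=0$, Hodge theory for the fixed metric $g_\ell$ provides primitives $\pi_l\to0$. Define $K'$ by requiring that $K'^*J_l'$ be $g'$-dual to $\omega_l+\pi_l$ for $l=1,2,3$. Then $\curl'(K'^*J_l')=4J_l'$ and $K'\to K$. The corresponding pair $(h',Y')$ converges to $(h,0)$, so $h'$ is positive definite. Finally put
\[
V'=-\frac{\nu'}2Y'-\frac{W_{\psi'}}{2|\psi'|^2}.
\]
Then $X_{\psi'}=0$, and $V'\to0$ because $W_\psi=0$.

For $w'=(h',Y',V')$, Lemma \ref{exact} gives $F'(\nu')=0$. Also $F'(0)\to F(0)>0$. Hence $\Lambda_+(w')=\nu'$ for $g'$ close to $g_\ell$.
\end{proof}

\begin{exa}\label{berger}
For the Berger metric $\ell=(1,1,s)$ with $s\ge1$ we have
\[
\Ric=\mathrm{diag}(4-2s^2,\,4-2s^2,\,2s^2),\qquad R=8-2s^2,\qquad\nu=2-\frac s2 .
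\]
Formula (\ref{B3}), applied to $\Ric$, shows that $A_{e_j}=y_je_j$ with $(y_1,y_2,y_3)=2s(s^2-1)(-1,-1,2)$. Thus $\varepsilon=24s^2(s^2-1)^2$.

For $s\ge2$, the vanishing theorem of \cite{K1} requires $|\Ric|^2>R\kappa+2\sqrt{|R|\varepsilon}$, which means $s<\sqrt6$. The weight of Theorem \ref{hom} is here the Ricci weight $w_t$ with $t=1/(8(s+1))$. It gives the exact smallest eigenvalue for all $s<4$, and $s=4$ is the value at which Hitchin \cite{Hit} found the first harmonic spinors.
\end{exa}

\begin{exa}\label{limit}
Take $s=\sqrt2$ in Example \ref{berger}. Then $\Ric=\mathrm{diag}(0,0,4)$ and $T=-32\sqrt2$, and the constant spinors have eigenvalue $-(x_1+x_2+x_3)=-\sqrt2$. Now reverse the orientation, that is, replace Clifford multiplication by its negative. This changes the signs of $D$ and $T$. So $\sqrt2$ is an eigenvalue, and
\[
R=4,\quad\delta=\tfrac43,\quad\zeta=16,\quad|Z|^2=\tfrac{32}3,\quad\varepsilon=48,\quad\tau=32\sqrt2 .
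\]
For $t=\frac14$ and $r=1$ we find $\alpha=3$, $\beta=0$ and $\gamma=\frac32\sqrt2$. Hence $\lambda(\frac14,1)=\sqrt2$. This non-Einstein manifold therefore attains the bound of \cite[Theorem 4.1]{K1} at a positive parameter, which is necessarily optimal. Together with Corollary \ref{strict}, this answers the question in \cite[Remark 4.4]{K1}.
\end{exa}

\begin{NB}
The numbers $\Lambda_\pm(w)$ do not depend on the spin structure. Hence the formula of Theorem \ref{open} cannot hold on all manifolds, as flat tori show. We do not know whether it holds on a nonempty open set of metrics in some dimension $n\ge4$.
\end{NB}

\end{document}
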